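# The Θ–morphism at All Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give the Θ–morphism of Gromov and Vieira in closed form and prove their conjecture that its axioms force the all loop dispersion relation. We then write the eigenvectors of the asymptotic $SU(2)$ dilatation operator at any loop order, for any number of magnons, with the dressing phase included. Without the dressing phase these eigenvectors extend to states of the Hubbard chain. The plain contraction of three such states contains the known one loop Feynman corrections. We evaluate it at all orders for three non-BPS operators and obtain the undressed hexagon form factor and the hexagon measure.

## 1 Introduction

The dimensions of long operators in planar $\mathcal N=4$ SYM follow from a few short equations at every loop order. Much less is known about the operators themselves, although they are what enters a three point function.

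In the $SU(2)$ sector these operators are the eigenvectors of

$$H=\sum_{j=1}^L\big[(2g^2-8g^4)\,\mathbb H_{j,j+1}+2g^4\,\mathbb H_{j,j+2}\big]+O(g^6),\qquad \mathbb H=1-\mathbb P, \tag{1}$$

where $\mathbb P$ permutes two spins. The term of order $g^{2l}$ acts on $l+1$ adjacent sites. The asymptotic spectrum is [2, 3]

$$\phi_a\equiv Lp(u_a)-\frac1i\sum_{b\ne a}\log\Big[\frac{u_a-u_b+i}{u_a-u_b-i}\,\sigma^2(u_a,u_b)\Big]\in2\pi\mathbb Z,\qquad \gamma=2ig\sum_a\Big(\frac1{x_a^+}-\frac1{x_a^-}\Big). \tag{2}$$

Here $x^\pm+1/x^\pm=(u\pm i/2)/g$ with $|x^\pm|>1$, $e^{ip}=x^+/x^-$, and $\sigma=1+O(g^6)$ is the dressing factor.

Gromov and Vieira [1] found the two loop eigenvectors by applying a differential operator, the Θ–morphism, to the Bethe vectors of a chain with impurities. This gave them the one loop structure constants. They conjectured that two axioms for the morphism imply the all loop dispersion, and they left the dressing factor as an open problem.

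Serban [4] reached three loop eigenvectors for a chain with a defect. Jiang, Kostov, Loebbert and Serban [5] related the impure and undressed long range chains by a unitary map, computed it to order $g^2$, and used it to obtain all loop norms. Bercini, Homrich and Vieira [6] extended the morphism to order $g^4$, for one non-BPS operator, by matching the hexagon proposal [9, 10]. Long range Hamiltonians with any dressing phase can be generated recursively [7], and their quantum group structure is known to first order [8].

We obtain three results valid at all orders.

1. The morphism is a determinant, (13), and the dispersion conjecture of [1] holds.
2. The eigenvectors, including the dressing phase, are given by (19).
3. For $\sigma=1$, the contraction (26), which agrees with the gauge theory at one loop, is given by (34).

The idea is to read the impurities as momenta of electrons and the morphism as their wave function. The first half of this idea is due to Rej, Serban and Staudacher [11], who derived (2) with $\sigma=1$ from the Hubbard model.

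The results have the following scope. They are asymptotic: each order holds for long enough operators, with errors that we specify. Beyond two loops the dilatation operator depends on the scheme. We construct an operator with the required range and the spectrum (2), and do not compare it with a diagrammatic scheme. Likewise, we do not derive (26) from Feynman diagrams beyond one loop.

Section 2 collects the known facts we need. Sections 3, 4 and 5 establish the three results in turn, and section 6 concludes. Appendix A proves a norm formula, and appendix B compares with low orders.

## 2 Impure States and Zhukowsky Variables

The Bethe vectors with impurities $\theta_j$ are

$$|\theta;\mathbf u\rangle=\hat B(u_1)\cdots\hat B(u_M)|{\uparrow\dots\uparrow}\rangle,\qquad \hat B(u)=\langle\uparrow|_0\prod_{j=1}^L\Big(1+\frac{i\,\mathbb P_{0j}}{u-\theta_j-i/2}\Big)|\downarrow\rangle_0 . \tag{3}$$

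We use three standard properties [12, 14]. The first is the exchange relation

$$|\dots\theta_{j+1},\theta_j\dots;\mathbf u\rangle=\check R_j(\theta_j-\theta_{j+1})\,|\theta;\mathbf u\rangle,\qquad \check R_j(\theta)=\frac{1+i\theta\,\mathbb P_{j,j+1}}{1+i\theta}. \tag{4}$$

The other two require the impure Bethe equations

$$e^{i\phi^\theta_a}\equiv\prod_j\frac{u_a-\theta_j+i/2}{u_a-\theta_j-i/2}\prod_{b\neq a}\frac{u_a-u_b-i}{u_a-u_b+i}=1 . \tag{5}$$

One is *cyclicity*: moving the first spin and its impurity to the end of the chain multiplies a component of (3) by $\prod_a\frac{u_a-\theta_1-i/2}{u_a-\theta_1+i/2}$. The other is the norm for real $\theta_j$,

$$\langle\theta;\mathbf u|\theta;\mathbf u\rangle=\Big|\prod_{a\ne b}f(u_a,u_b)\,\det\partial_{u_b}\phi^\theta_a\Big|,\qquad f(u,v)=1+\frac i{u-v}. \tag{6}$$

Throughout, $g$ is small and real and the states are *regular*. This means that their one loop roots are finite, $u_a\ne\pm i/2$, $u_a-u_b\ne0,\pm i$, and (6) is nonzero. The set of roots is then closed under complex conjugation.

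Parametrize an impurity by $\theta(z)=g(z+1/z)$. Then $\frac{u-\theta+i/2}{u-\theta-i/2}=a_u(z)/b_u(z)$, where

$$a_u=e^{ip}\,\frac{1-1/(zx^+)}{1-1/(zx^-)}=e^{ip-\sum_{r>0}\beta_rz^{-r}},\qquad b_u=\frac{1-z/x^-}{1-z/x^+}=e^{\sum_{r>0}\beta_rz^r}, \tag{7}$$

and $r\beta_r(u)=(x^+)^{-r}-(x^-)^{-r}$. With $y^\pm=x^\pm(v)$ we also define

$$s(u,v)=e^{-\sum_r r\beta_r(u)\beta_r(v)}=\frac{(1-1/x^+y^+)(1-1/x^-y^-)}{(1-1/x^+y^-)(1-1/x^-y^+)}. \tag{8}$$

A set as an argument means a product for $a,b,f,s,\sigma$ and a sum for $p,\beta_r$.

Let $|z;\mathbf u\rangle=\prod_jb_{\mathbf u}(z_j)\,|\theta(z);\mathbf u\rangle$. Its component with down spins at $j_1<\dots<j_M$ is

$$\sum_{\text{orderings of }\mathbf u}\ \prod_{r<r'}f(u_r,u_{r'})\prod_r\Big[(a_{u_r}-b_{u_r})(z_{j_r})\prod_{j<j_r}a_{u_r}(z_j)\prod_{j>j_r}b_{u_r}(z_j)\Big]. \tag{9}$$

For arbitrary roots, the sum of all components is [1, 15]

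$$\langle{\downarrow\dots\downarrow}|e^{S^-}|z;\mathbf u\rangle=\sum_{\alpha\cup\bar\alpha=\mathbf u}(-1)^{|\alpha|}f(\alpha,\bar\alpha)\prod_jb_\alpha(z_j)\,a_{\bar\alpha}(z_j). \tag{10}$$

We write $h_m$ for the coefficient of $z^m$ in $h(z)$ on the unit circle, and $\langle h\rangle=h_0$. We call $h$ *tame* if it is a convergent power series in $gz$ and $g/z$ with coefficients regular in $g$. Then $h_m=O(g^{|m|})$. The functions (7) are tame.

If $\log h=\sum_rt_rz^r$ is tame, the strong Szegő theorem takes the form

$$D_\ell(h)\equiv\det_{1\le j,m\le\ell}h_{m-j}=\exp\Big(\ell t_0+\sum_{r>0}r\,t_rt_{-r}\Big)+O(g^{2\ell+2}). \tag{11}$$

The error follows from Gessel's identity [16]. It writes $e^{-\ell t_0}D_\ell$ as the Cauchy sum of products of two Schur functions, restricted to partitions with at most $\ell$ rows. Each omitted partition has at least $\ell+1$ boxes.

## 3 The Θ–morphism in Closed Form

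The two axioms of [1] are

$$\begin{aligned}
&\textbf{Locality:}&&\Theta(h)=\exp\Big(\sum_{j=1}^L\sum_{l\ge1}g^{2l}P_{2l}(\partial_j,\dots,\partial_{j+l})\Big)h\,\Big|_{\theta=0},\\
&\textbf{Morphism:}&&\Theta(h_{\rm sym}\,h)=\Theta(h_{\rm sym})\,\Theta(h).
\end{aligned}$$

Here $\partial_j=\partial/\partial\theta_j$, the polynomial $P_{2l}$ is homogeneous of degree $2l$, and $h_{\rm sym}$ is any symmetric function of the impurities. At each order in $g$ the axioms are imposed for all large $L$.

### 3.1 Definition and Properties

Let $z_1,\dots,z_L$ be the $L$-th roots of unity, and set

$$\Theta(h)=\frac{\sum_{\pi\in S_L}\operatorname{sgn}\pi\ \prod_jz_{\pi_j}^{\,j}\ h\big(\theta(z_{\pi_1}),\dots,\theta(z_{\pi_L})\big)}{\sum_{\pi\in S_L}\operatorname{sgn}\pi\ \prod_jz_{\pi_j}^{\,j}}. \tag{12}$$

A symmetric factor has the same value in every term, so the morphism axiom holds exactly.

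The vectors $(z_k^{\,j})_j$ diagonalize the periodic hopping matrix $J_{jm}=g(\delta_{j,m+1}+\delta_{j,m-1})$, with eigenvalues $\theta(z_k)$. Hence

$$\Theta\Big(\prod_jh^{(j)}(\theta_j)\Big)=\det_{j,m}\big[h^{(j)}(J)\big]_{jm}. \tag{13}$$

To read off the differential operator, take $h^{(j)}=e^{y_j\theta_j}$. Then (13) equals $\exp\operatorname{Tr}\log(1+\mathsf M)$ with $\mathsf M_{jm}=\sum_{r\ge1}y_j^r(J^r)_{jm}/r!$.

The exponent is a sum over closed walks, with one factor $g$ and one factor $y$ per step. A walk of fewer than $L$ steps cannot wind around the chain. It therefore has an even length $2l$ and stays within $l+1$ adjacent sites. This is the locality axiom, up to $O(g^L)$.

With $\mathcal D_j=\partial_j-\partial_{j+1}$, the walks of length two and four give

$$\Theta=\exp\Big(\frac{g^2}2\sum_j\mathcal D_j^2-\frac{g^4}4\sum_j\mathcal D_j^2\mathcal D_{j+1}^2+\dots\Big). \tag{14}$$

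The first term is that of [1], and the second is the quartic term of [4, 6]. Formula (13) also gives, for $2n<L$,

$$\Theta(\theta_j^{2n})=(J^{2n})_{jj}=\binom{2n}{n}g^{2n}. \tag{15}$$

Equivalently, $\Theta\big(\log\frac{u-\theta_j+i/2}{u-\theta_j-i/2}\big)=ip(u)+O(g^L)$.

### 3.2 The Axioms Fix the Dispersion

The axioms do not determine the $P_{2l}$. Nevertheless, [1] found through order $g^8$ that they fix the ratios $\Theta(\theta_j^{2n})/\Theta(\theta_j^2)$ to be $3g^2,10g^4,35g^6$, and conjectured the general term. We now prove it.

Let $\Theta$ be any solution of the axioms, and define

$$\lambda=\exp\Theta\big(\log(1-t\theta_1)\big),\qquad Q_\ell=\Theta\Big(\prod_{j\le\ell}(1-t\theta_j)\Big).$$

By homogeneity both are series in $\tau=g^2t^2$. The morphism axiom gives

$$Q_\ell=\lambda^L\,\Theta\Big(\prod_{j>\ell}(1-t\theta_j)^{-1}\Big).$$

Expand the exponential in the locality axiom. On a product function, monomials acting on disjoint sets of sites factorize. The linked cluster theorem then gives, for any set of sites $A$,

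$$\log\Theta\Big(\prod_{j\in A}(1-t\theta_j)^{-1}\Big)=\sum_{S\subset A}w_S .$$

Here $w_S$ collects the connected clusters of monomials with total support $S$. It is translation invariant and independent of $A$. A monomial of order $g^{2l}$ has diameter at most $l$, so $w_S=O(\tau^d)$ if $S$ has diameter $d$.

Let $\omega_d$ be the sum of $w_S$ over the sets with first site $1$ and last site $1+d$. Taking $A$ to be the whole chain gives $\sum_d\omega_d=-\log\lambda$.

Now take $A=\{\ell+1,\dots,L\}$. A set of diameter $d\le\ell$ cannot straddle the $\ell$ missing sites, so it has $L-\ell-d$ translates in $A$. Therefore

$$Q_\ell=C\,\lambda^\ell+O(\tau^{\ell+1}),\qquad C=\exp\Big(-\sum_dd\,\omega_d\Big), \tag{16}$$

and $C$ does not depend on $\ell$.

But $Q_\ell$ is a polynomial of degree at most $\ell$ in $t$. So the coefficient of $\tau^n$ in $C\lambda^\ell$ vanishes whenever $n\le\ell<2n$. In terms of Taylor coefficients in $\tau$,

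$$C_n+\ell\lambda_n+(\text{polynomial in lower coefficients})=0 .$$

For $n=1$ this gives $C_1=-\lambda_1$. For $n\ge2$ the two equations $\ell=n$ and $\ell=n+1$ determine $C_n$ and $\lambda_n$. Thus $\lambda_1$ determines $\lambda$, and we already have one solution, namely (12). We have shown:

*Every solution of the two axioms with $\Theta(\theta_j^2)=2g^2$ has the moments (15), and so produces the all loop momentum.*

## 4 Θ–morphism and All Loop Eigenstates

### 4.1 The Dressed States

The dressing factor has the form

$$\sigma(u,v)=\exp\Big(i\sum_{r,r'\ge1}rr'\chi_{rr'}\,\beta_r(u)\beta_{r'}(v)\Big). \tag{17}$$

By the integral representation of [17], $\chi_{rr'}$ is, up to an overall sign, the coefficient of $z^{-r}w^{-r'}$ in

$$\frac1i\log\frac{\Gamma(1+i\theta(z)-i\theta(w))}{\Gamma(1-i\theta(z)+i\theta(w))}.$$

We only use that $\chi_{rr'}$ is real and antisymmetric, equals $g^{r+r'}$ times a series in $g^2$, and is bounded by $(\text{const}\cdot g)^{r+r'}$. Define

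$$W(z,w)=\exp\Big(\frac i4\sum_{r,r'}\chi_{rr'}\,(z^r-z^{-r})(w^{r'}-w^{-r'})\Big)=\frac1{W(w,z)} . \tag{18}$$

We insert this weight in (12) and allow arbitrary exponents $n\in\mathbb Z^L$:

$$\psi(n)=\sum_{\pi\in S_L}\operatorname{sgn}\pi\prod_jz_{\pi_j}^{\,n_j}\prod_{j<k}W(z_{\pi_j},z_{\pi_k})\ |\theta(z_\pi);\mathbf u\rangle,\qquad |\mathbf u\rangle\equiv\psi(1,2,\dots,L). \tag{19}$$

The roots obey (5) with $\theta_k=\theta(z_k)$. The $z_k$ now depend on the state. They are the $L$ solutions on the unit circle of

$$Y(z)\equiv z^L\,\frac{b_{\mathbf u}(z)}{a_{\mathbf u}(z)}\prod_{l}W(z,z_l)^{-2}=1 . \tag{20}$$

At $g=0$ these conditions are the one loop Bethe equations and $z_k^L=e^{ip(\mathbf u)}$. Their Jacobian is nonzero, so each regular solution has a unique analytic continuation in $g$. The equations are invariant under $u\to\bar u$, $z\to1/\bar z$, so uniqueness preserves the reality conditions.

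Generating $\sigma$ from an extra level of Bethe equations, or from phases in the Hubbard equations, has been considered before [18]. Here we will also obtain a local Hamiltonian and its eigenvectors.

### 4.2 Bethe Equations

The function $Y$ winds $L$ times around the unit circle. With $\rho=z\partial_z\log Y$, Poisson summation gives

$$\sum_k\frac{h(z_k)}{\rho(z_k)}=\sum_{q\in\mathbb Z}\langle h\,Y^q\rangle . \tag{21}$$

Since $z^{-L}Y$ is tame, $\langle z^mhY^q\rangle=O(g^{|m+qL|})$ for tame $h$. In particular, the power sums $Z_r=\sum_kz_k^r$ equal $\langle\rho z^r\rangle+O(g^{L-|r|})$. They will always be multiplied by $O(g^{|r|})$, so all errors below are $O(g^L)$.

From (7) and (20),

$$\rho=L+\sum_rr\beta_r(\mathbf u)(z^r-z^{-r})-\frac i2\sum_{r,r'}r\chi_{rr'}\,(z^r+z^{-r})(Z_{r'}-Z_{-r'}).$$

The last term is even under $z\to1/z$ and depends only on the odd combinations of power sums. The system is therefore triangular, and its solution is

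$$Z_r-Z_{-r}=-2r\beta_r(\mathbf u),\qquad Z_r+Z_{-r}=2i\sum_{r'}rr'\chi_{rr'}\beta_{r'}(\mathbf u).$$

Using (7) once more,

$$\prod_k\frac{a_v(z_k)}{b_v(z_k)}=\frac{e^{iLp(v)}}{\sigma^2(v,\mathbf u)}+O(g^L),\qquad E\equiv-ig(Z_1-Z_{-1})=\gamma+O(g^L). \tag{22}$$

The impure equations (5) have become the dressed equations (2).

### 4.3 All Loop Hamiltonian

Think of $n_j$ as the position of particle $j$, and let $T_j$ shift it by one. With $n^0=(1,\dots,L)$, formula (19) gives

$$E\,|\mathbf u\rangle=-ig\sum_j\big[(T_j-T_j^{-1})\psi\big](n^0). \tag{23}$$

We will rewrite the right side as a local operator acting on $\psi(n^0)$.

Let $s_j$ exchange $n_j$ and $n_{j+1}$. Relation (4) implies

$$\psi(s_jn)=-(\mathcal S_j\psi)(n),\qquad \mathcal S_j=W(T_j,T_{j+1})^{-2}\,\check R_j\big(\theta(T_j)-\theta(T_{j+1})\big). \tag{24}$$

By cyclicity and (20), $\psi(n_2,\dots,n_L,n_1+L)$ equals $(-1)^{L-1}\psi(n)$ with the spins rotated. Hence (24) also holds for $j=L$, with $n_{j+L}=n_j+L$.

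The operator $\mathcal S_j-1$ is $O(g)$ and does not depend on the state. Each of its monomials moves particles $j$ and $j+1$ by unit steps. It carries one factor $g$ per step, times a power of $g^2$. We read (24) as two reduction rules:

$$\psi(n)=\begin{cases}-\psi(s_jn)-\big[(\mathcal S_j-1)\psi\big](s_jn),& n_j>n_{j+1},\\[2pt] -\tfrac12\big[(\mathcal S_j-1)\psi\big](n),& n_j=n_{j+1}.\end{cases}$$

Apply them repeatedly to one term of (23), keeping orders below $g^L$. Call a bond *crossed* once a step has gone over it, counting the initial step in (23).

- **The process is local.** If the bond $(j,j+1)$ is uncrossed, the particles with labels up to $j$ lie to its left and the others to its right. No rule applies at $j$. The crossed bonds therefore form an interval, and all spin operators act inside it. We always use the leftmost available rule in this interval.
- **The process stops.** Each application either lowers the number of inversions or costs a power of $g$. At the end $n_1<\dots<n_L<n_1+L$, so the positions are consecutive. Some bond is still uncrossed, so $n=n^0$.
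- **The range is correct.** On returning to $n^0$, every bond has been crossed an even number of times. Only even orders $g^{2l}$ occur, and they involve at most $l$ bonds.

The rules are $SU(2)$ invariant and do not refer to $L$, to the state or to the starting site. They define a translation invariant operator $H$ whose $l$ loop term acts on $l+1$ adjacent sites. By (22) and (23),

$$H\,|\mathbf u\rangle=\gamma\,|\mathbf u\rangle+O(g^L). \tag{25}$$

For example, to first order the rules give

$$(T_j\psi)(n^0)=-(T_{j+1}^{-1}\psi)(n^0)=ig\,\mathbb H_{j,j+1}|\mathbf u\rangle,$$

which reproduces the one loop term of (1). The two loop density is a combination of $1$, $\mathbb H_{j,j+1}$, $\mathbb H_{j,j+2}$ and $[\mathbb P_{j,j+1},\mathbb P_{j+1,j+2}]$. The vacuum and one magnon energies fix it to be the one in (1). At higher orders $H$ need not be Hermitian. To summarize:

*The operator $H$ begins with (1) and has the range of the planar dilatation operator at every order. The states (19) are its eigenvectors, with the dressed spectrum (2), up to $O(g^L)$.*

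## 5 Θ–morphism and All Loop Structure Constants

### 5.1 The Vertex

From now on $W=\sigma=1$. Restrict (19) to $n_1\le\dots\le n_L$ and extend it antisymmetrically. This is the exact Lieb–Wu eigenfunction [12] of $L$ electrons on a ring of $L$ sites, with

$$H_{\rm Hub}=g\,\mathsf T-\sum_jc^\dagger_{j\uparrow}c_{j\uparrow}c^\dagger_{j\downarrow}c_{j\downarrow},\qquad \mathsf T=-i\sum_{j,s}\big(c^\dagger_{j,s}c_{j+1,s}-c^\dagger_{j+1,s}c_{j,s}\big).$$

The spin state $|\mathbf u\rangle$ is its singly occupied part.

We use the configuration of [1, 15]. Operator $a$ has length $L_a$, $N_a$ down spins and $M_a\le N_a$ finite roots, so descendants are allowed. The three sets of roots are $\mathbf u,\mathbf v,\mathbf w$. The bridge lengths are $\ell_{ab}=(L_a+L_b-L_c)/2$, with $N_3=\ell_{13}$ and $N_1=N_2+N_3$.

Let $|\mathbf 1\rangle,|\mathbf 2\rangle,|\mathbf 3\rangle$ be the Hubbard states with unit norm. We contract them as at tree level:

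$$C_{123}=\sqrt{L_1L_2L_3}\ \big\langle\downarrow^{\ell_{13}}\uparrow^{\ell_{23}}\big|\mathbf 3\big\rangle\ \sum_I\big\langle\mathbf 1\big|I\downarrow^{\ell_{13}}\big\rangle\big\langle I\uparrow^{\ell_{23}}\big|\mathbf 2\big\rangle . \tag{26}$$

The only change is that $I$ runs over all $4^{\ell_{12}}$ electron configurations of the bridge.

At one loop, (26) is the gauge theory structure constant. Between singly occupied states $\mathsf T^2=2\sum_j\mathbb H_{j,j+1}$, bond by bond. So, to the order needed, a normalized Hubbard state is

$$1+g\mathsf T-g^2\sum_j\mathbb H_{j,j+1}$$

acting on the normalized two loop eigenvector. On a bond inside the bridge 12, the two hops give $2g^2\mathbb H$, which cancels the two normalization terms. Inside the other bridges $\mathbb H$ acts on parallel spins and vanishes. What remains is $-g^2\mathbb H$ on the six junction bonds. These are the Feynman insertions of [19] used in [1].

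We now compute (26) up to $O(g^\nu)$, where

$$\nu=\min\,(L_1,\ L_2,\ L_3,\ 2\ell_{12}+2,\ 2\ell_{13}+2,\ 2\ell_{23}+2).$$

### 5.2 The Norm

Regard $\mathbf u$ as a function of the $z_k$ through (5), and put $R_k=(a_{\mathbf u}/b_{\mathbf u})(z_k)$. Appendix A proves that

$$\|\psi\|^2=\langle\theta;\mathbf u|\theta;\mathbf u\rangle\,\det(L-K),\qquad K_{kl}=\frac{\partial\log R_k}{\partial\log z_l}. \tag{27}$$

With (6), the product of the two determinants is the Jacobian of the whole system (5), (20). This is the form conjectured by Göhmann and Korepin [13].

We can compute the same Jacobian by eliminating the $z_k$ first. The derivation of (22) did not use (5), so the result is $\prod_k\rho(z_k)\,\det\partial_{u_b}\phi_a+O(g^L)$.

From here on we build $\psi$ from $|z;\mathbf u\rangle$ instead of $|\theta;\mathbf u\rangle$. This multiplies the squared norm by $\prod_k|b_{\mathbf u}(z_k)|^2$. By (21),

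$$\sum_k\log|b_{\mathbf u}(z_k)|^2=\Big\langle\rho\sum_r\beta_r(\mathbf u)(z^r-z^{-r})\Big\rangle+O(g^L)=2\log s(\mathbf u,\mathbf u)+O(g^L).$$

Hence

$$\|\psi\|^2=\mathcal N(\mathbf u)\,s(\mathbf u,\mathbf u)\prod_k\rho(z_k)+O(g^L),\qquad \mathcal N(\mathbf u)=s(\mathbf u,\mathbf u)\Big|\prod_{a\ne b}f(u_a,u_b)\det\partial_{u_b}\phi_a\Big|. \tag{28}$$

### 5.3 Restriction to a Bridge

Consider the components of $\psi$ in which each site $\ell+1,\dots,L$ holds one up spin. By (9), they are sums of $L\times L$ determinants whose rows are functions of $z$ evaluated at the $z_k$. The rows are $z^{n_j}h^{(j)}(z)$ for $j\le\ell$ and $z^jb_{\mathbf u}(z)$ for $j>\ell$. Here $\prod_jh^{(j)}(z_j)$ is a term of (9) for a chain of length $\ell$.

Introduce the scalar product

$$(e,e')=\sum_k\overline{e(z_k)}\,e'(z_k)/\rho(z_k)$$

and the reference functions $e_m=z^m$ for $m\le\ell$ and $e_j=z^jb_{\mathbf u}$ for $j>\ell$.

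The function $b_{\mathbf u}$ has no negative powers of $z$, while $\overline{b_{\mathbf u}}=e^{-ip(\mathbf u)}a_{\mathbf u}$ has no positive ones. So for $1\le m,n\le\ell<j,j'$, formula (21) gives

$$(e_m,e_j)=O(g^L),\qquad (e_j,e_{j'})=(|b_{\mathbf u}|^2)_{j-j'}+O(g^L),\qquad (e_m,z^nh)=h_{m-n}+O(g^{L-|m-n|}). \tag{29}$$

In the first product the terms $q=0,-1$ vanish identically. In the second the terms $q=\pm1$ do.

The last error in (29) will not contribute below order $g^\nu$. We only need determinants with $n_j=j$, and products of two determinants with the same $n$. In each term the displacements $m-n$ add up to zero, if those of the second determinant are counted with the opposite sign. One error of displacement $d$ costs $g^{L-|d|}$, and the remaining entries then cost at least $g^{|d|}$. Any error costs at least $g^{L-\ell+1}$, so two of them cost at least $g^\nu$. We drop these errors from now on.

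Let $\mathcal E=\det[e_m(z_k)]$. Multiplication by $\overline{\mathcal E}/\prod_k\rho(z_k)$ turns each of our determinants into a determinant of scalar products. By (29) it is block triangular. By (11), the block with $j>\ell$ has determinant

$$D_{L-\ell}(|b_{\mathbf u}|^2)=s(\mathbf u,\mathbf u)+O(g^\nu).$$

The same computation applied to $\mathcal E$ itself gives $|\mathcal E|^2=s(\mathbf u,\mathbf u)\prod_k\rho(z_k)+O(g^\nu)$. Each of our determinants is therefore $\mathcal E\,\det_{j,m\le\ell}[h^{(j)}_{m-n_j}]$.

We now sum the terms of (9) and divide by the norm (28). Up to a constant phase, the normalized state restricted to the bridge is $\xi_{\mathbf u}/\sqrt{\mathcal N(\mathbf u)}$, where

$$\xi_{\mathbf u}(n)=\oint\prod_{j=1}^\ell\frac{dz_j}{2\pi iz_j}\,z_j^{n_j}\ \Delta(z)\,|z;\mathbf u\rangle,\qquad \Delta=\det_{j,m\le\ell}z_j^{-m},\qquad n_1\le\dots\le n_\ell . \tag{30}$$

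### 5.4 The Double Vacuum Decay Amplitude

Set $n_j=j$ in (30) and use (10):

$$\langle\downarrow^\ell|e^{S^-}|\xi_{\mathbf u}\rangle=\sum_{\alpha\cup\bar\alpha=\mathbf u}(-1)^{|\alpha|}f(\alpha,\bar\alpha)\,D_\ell(b_\alpha a_{\bar\alpha}).$$

By (7), (8) and (11), this equals $\mathcal A_\ell(\mathbf u)+O(g^{2\ell+2})$, where

$$\mathcal A_\ell(\mathbf u)=\sum_{\alpha\cup\bar\alpha=\mathbf u}(-1)^{|\alpha|}\,e^{i\ell p(\bar\alpha)}\,f(\alpha,\bar\alpha)\,s(\alpha,\bar\alpha). \tag{31}$$

In both sums the poles at coinciding roots cancel in pairs, so the relation holds at such points as well.

For $\sigma=1$ this establishes the all loop sum over partitions conjectured in [1], and identifies the unknown function there as $\mathfrak f=fs$.

### 5.5 Three Non-BPS Operators

Let $F$ flip every spin. For two states on a bridge of length $\ell$, we claim that

$$\langle\xi_{\mathbf u}|F\,e^{S^-}|\xi_{\mathbf v}\rangle_{\rm bridge}=(-1)^{M_1}e^{-i\ell p(\mathbf u)}\mathcal A_\ell(\mathbf u\cup\mathbf v)+O(g^{2\ell+2}). \tag{32}$$

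At tree level, the merging of the two sets of roots was found by Kostov and Matsuo [20]. The all order proof has three steps.

**Step 1: the sum extends to the whole line.** Formula (30) defines a wave function of $\ell$ electrons on $\mathbb Z$. We show that it vanishes if an up spin lies outside the bridge.

Suppose that exactly $k$ electrons have $n_j\le0$. In a term of (9), the function $h^{(j)}$ is bounded at infinity. Its poles outside the unit circle are simple, and lie at $x^+(u_r)$ for the roots with $j_r\le j$.

The first $k$ rows of $[h^{(j)}_{m-n_j}]$ contain only coefficients with positive index. They are therefore combinations of the vectors $\big(x^+(u_r)^{-m}\big)_m$, one for each down spin among these $k$ electrons. If one of the $k$ spins is up, the rows are dependent and the determinant vanishes. For $n_j>\ell$ the same argument applies to the poles at $1/x^-(u_r)$ with $j_r\ge j$.

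So $e^{S^-}\xi_{\mathbf v}$ has only down spins outside the bridge, while $F\xi_{\mathbf u}$ has only up spins there. Configurations with an electron outside the bridge add nothing to their overlap.

**Step 2: on the line there is a Plancherel formula.** Let $\xi(n)=\oint\prod_j\frac{dz_j}{2\pi iz_j}z_j^{n_j}\,\Phi(z)$ for ordered $n$, where $\Phi$ is smooth and $\Phi(s_jz)=-\check R_j\Phi(z)$. Define $\xi'$ from $\Phi'$ in the same way. Then

$$\langle\xi'|\xi\rangle=\frac1{\ell!}\oint\prod_j\frac{dz_j}{2\pi iz_j}\ \Phi'(z)^\dagger\,\Phi(z). \tag{33}$$

This is the usual isometry of scattering states. Both wave functions are packets of Lieb–Wu solutions. Time evolution preserves their overlap and multiplies $\Phi$ and $\Phi'$ by $\exp(-2igt\sum_j\sin k_j)$, where $z_j=e^{ik_j}$.

As $t\to\infty$, the ratio $n_j/t$ converges in distribution to the velocity $2g\cos k_j$. The sum over ordered positions thus tends to the integral of $\Phi'^\dagger\Phi$ over ordered velocities. Coinciding positions drop out because coinciding velocities have measure zero. The integrand is symmetric because $\check R$ is unitary, which gives (33).

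The operators $F$ and $S^-$ commute with $\check R$, so (33) applies to our overlap.

**Step 3: the integrand is a tree level quantity.** On the unit circle, (3) and (7) show that $\mathcal B(u)=\prod_{j\le\ell}b_u(z_j)\,\hat B(u)$ obeys

$$\mathcal B(u)^\dagger F=-e^{-i\ell p(\bar u)}F\,\mathcal B(\bar u).$$

It also commutes with $S^-$. Since $\mathbf u$ is closed under conjugation,

$$\langle z;\mathbf u|Fe^{S^-}|z;\mathbf v\rangle=(-1)^{M_1}e^{-i\ell p(\mathbf u)}\langle\downarrow^\ell|e^{S^-}|z;\mathbf u\cup\mathbf v\rangle .$$

Insert (10). By Heine's formula, the integral of $\prod_jh(z_j)$ against $|\Delta|^2/\ell!$ is $D_\ell(h)$. We obtain the sum of section 5.4 for the set $\mathbf u\cup\mathbf v$, which proves (32).

It remains to restore the $SU(2)$ factors. Put $J_a=L_a-2M_a$ and $k_a=N_a-M_a$. The normalized descendant at level $k$ is obtained by acting with $\binom Jk^{-1/2}(S^-)^k/k!$. The flip $F$ maps it, up to a sign, to the descendant at level $J-k$.

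Applied to operator 1, this turns the down spins on the bridge 13 into up spins, so that section 5.3 applies to all three operators. The lowering operators then act only inside the bridges. Those of operators 1 and 2 combine into $\binom{J_1-k_1+k_2}{k_2}$ times the one term of $e^{S^-}$ that contributes to (32). We conclude:

*For three regular states, the contraction (26) is*

$$\boxed{\ |C_{123}|=\frac{\sqrt{L_1L_2L_3}\ \dbinom{\ell_{12}-M_1-M_2}{N_2-M_2}}{\sqrt{\prod_{a=1}^3\dbinom{L_a-2M_a}{N_a-M_a}}}\ \frac{\big|\mathcal A_{\ell_{12}}(\mathbf u\cup\mathbf v)\ \mathcal A_{\ell_{13}}(\mathbf w)\big|}{\sqrt{\mathcal N(\mathbf u)\,\mathcal N(\mathbf v)\,\mathcal N(\mathbf w)}}+O(g^\nu)\ } \tag{34}$$

*with $\mathcal A$ given by (31), $\mathcal N$ by (28), and the roots by (2) at $\sigma=1$.*

### 5.6 Comparison with the Hexagon

In the notation of [10], the $SU(2)$ hexagon form factor and measure are

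$$h(u,v)=\frac1{f(u,v)\,s(u,v)\,\sigma(u,v)},\qquad \mu(u)=\frac1{s(u,u)}.$$

Thus, for $\sigma=1$, formula (31) is the asymptotic hexagon sum up to a phase, and $1/\mathcal N$ is the hexagon normalization. In [9] these functions come from a bootstrap. Here $s$ is a Szegő constant, derived from a vertex with no adjustable coefficient. Since $\sigma=1+O(g^6)$, the agreement extends to the dressed functions through two loops.

The dressed sum also has a simple representation. Multiply both $a_u$ and $b_u$ in (10) by $\exp\big(-i\sum_{r,r'}r\chi_{rr'}\beta_r(u)z^{r'}\big)$. Then (11) produces the extra factor $\sigma(\mathbf u,\bar\alpha)=\sigma(\alpha,\bar\alpha)$. Up to $O(g^{2\ell+2})$, the full asymptotic hexagon sum is therefore a weighted $U(\ell)$ average of the impure tree level sum. We have not obtained this weight from a contraction of the dressed states (19).

## 6 Conclusions

The Θ–morphism is the average (12) over orderings of the impurities, weighted by a Slater determinant. Its axioms fix the dispersion through (16). Letting the impurities respond to the state, and giving them the scattering phase (18), produces the all loop eigenvectors (19).

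Without the dressing phase, the same wave function at coinciding positions supplies the one loop junction corrections. The resulting contraction is (34) at all orders.

Two problems remain. The first is to find a vertex for the dressed states, which is needed for gauge theory structure constants from three loops on. The second is to control finite size terms: our error bounds start at $g^L$, earlier than wrapping in the gauge theory.

## Appendix A. The Norm of the Hubbard States

We prove (27) using the method of Gaudin and Korepin [14], in which $z^L$ is replaced by an arbitrary function. For $M=0$ the state is a Slater determinant and the formula is immediate, so take $M\ge1$.

**The generalized overlap.** Consider a wave of the form (19), with $W=1$, for $m$ electrons on $\mathbb Z$. Allow arbitrary $z_j$ and arbitrary spin vectors related by (4). Such a wave solves the Hubbard equation with energy $E=-ig\sum_j(z_j-1/z_j)$ [12].

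Take two such waves, continue the bra analytically from $|z'_j|=1$, and sum over a box $[1,\Lambda]$. The sums are geometric, so

$$S=\frac1{m!}\sum_{n\in[1,\Lambda]^m}\psi'(n)^\dagger\psi(n)=\sum_{|I|=|I'|}c_{II'}\prod_{j\in I}z_j^\Lambda\prod_{j\in I'}z_j'^{\,-\Lambda}.$$

The coefficients do not depend on $\Lambda$. Their poles lie on hypersurfaces $\prod_{j\in A}z_j=\prod_{j\in A'}z'_j$ with $|A|=|A'|\ge1$.

Define $S[r]$ by replacing every $z^\Lambda$ with $r(z)$. The function $r$ is holomorphic and nonzero on small disjoint discs containing the points in question.

**Regularity.** Summation by parts gives

$$(E-E')\,S=-ig\,[\mathcal J(\Lambda)-\mathcal J(0)], \tag{35}$$

$$\mathcal J(n)=\frac1{(m-1)!}\sum_{y\in[1,\Lambda]^{m-1}}\big[\psi'(n,y)^\dagger\psi(n+1,y)+\psi'(n+1,y)^\dagger\psi(n,y)\big].$$

For generic parameters the exponentials in $\Lambda$ are linearly independent, so (35) survives the replacement $z^\Lambda\to r(z)$.

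In $\mathcal J(0)$ and $\mathcal J(\Lambda)$ the distinguished electron is the leftmost or the rightmost one. Both are therefore combinations, with holomorphic coefficients, of generalized overlaps of $m-1$ electrons.

It follows by induction that $S[r]$ is holomorphic. For $m=1$ it is proportional to $(1-r(z)/r(z'))/(1-z/z')$. For $m\ge2$, equation (35) confines its poles to $E=E'$. This equation does not hold identically on any of the hypersurfaces above. The singular set then has codimension at least two, so it is empty.

**The diagonal value.** Now let $m=L$, and use the spin vectors $|\theta;\mathbf u(\theta)\rangle$. Take $z$ generic and $z'_j=z_je^{\epsilon\delta_j}$ with $\delta$ generic.

The overlap $S[r]$ has degree at most one in each $t_j=r(z_j)/r(z'_j)-1$. We can choose $r$ so that the $t_j$ are arbitrary multiples of $\epsilon$, and the limit $\epsilon\to0$ is always finite. So the coefficient of a product of $d$ of the $t_j$ is $O(\epsilon^{-d})$.

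In general $t_j=-\epsilon\delta_jX_j+O(\epsilon^2)$, where $X_j=z\partial_z\log r$ at $z_j$. Hence $S[r]$ at $z'=z$ is a polynomial $\mathcal P(X)$ of degree at most one in each $X_j$.

The coefficient of $\prod_jt_j$ is the analytically continued sum over all $n_j\le0$. Its leading pole comes from equal permutations in the bra and the ket. It equals $\langle\theta;\mathbf u|\theta;\mathbf u\rangle\prod_j(-\epsilon\delta_j)^{-1}$. The top coefficient of $\mathcal P$ is therefore $\langle\theta;\mathbf u|\theta;\mathbf u\rangle$.

**Zeros.** Write $X=\operatorname{diag}(X_j)$, and suppose that $(X-K)\delta=0$ with all $\delta_j\ne0$. Define $r$ near each $z_j$ by

$$r(z_je^{\epsilon\delta_j})=R_j\big(z_1e^{\epsilon\delta_1},\dots,z_Le^{\epsilon\delta_L}\big).$$

Its logarithmic derivatives are the given $X_j$. By cyclicity, $\mathcal J(\Lambda)=\mathcal J(0)$ term by term along this curve. For generic $z$ we have $E\ne E'$ at small $\epsilon\ne0$. So $S[r]=0$ along the curve, and $\mathcal P(X)=0$.

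**Conclusion.** The roots are symmetric functions of the impurities and follow a common shift of them. At $\theta=0$ this gives $\partial u_a/\partial\theta_l=1/L$. Hence for $k\ne l$,

$$K_{kl}=-\frac{ig\Gamma}L\,(z_l-1/z_l)+O(g^2)\ne0,\qquad \Gamma=\sum_a\frac1{u_a^2+1/4}.$$

Here $\Gamma>0$ because $2g^2\Gamma$ is the one loop energy.

The polynomial $\det(X-K)$ is then irreducible. Any two factors would depend on disjoint sets of variables. For $k$ and $l$ in different sets, the coefficient of $\prod_{j\ne k,l}X_j$ would factorize, which is impossible when $K_{kl}K_{lk}\ne0$.

The principal minors of size $L-1$ have lower degree, so they are nonzero at a generic zero of $\det(X-K)$. At such a point the null vector has no zero entry, and so $\mathcal P=0$. The determinant therefore divides $\mathcal P$. Comparing top coefficients,

$$\mathcal P(X)=\langle\theta;\mathbf u|\theta;\mathbf u\rangle\,\det(X-K).$$

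Taking $r=z^L$, and removing the genericity of $z$ by continuity, gives (27).

## Appendix B. Low Orders

**Two loop states.** At order $g^2$ we may set $W=1$. By (21), when the $z_k$ solve (20), formula (12) evaluated on a product is proportional to

$$\det_{j,m}\Big[\sum_q\langle z^{j-m}h^{(j)}Y^q\rangle\Big].$$

At this order only the corner entries differ from (13). Since $\beta_1(\mathbf u)=-ig\Gamma+O(g^3)$, they are

$$g\,e^{-ip(\mathbf u)}(\partial_1-i\Gamma)h^{(1)},\qquad g\,e^{ip(\mathbf u)}(\partial_L+i\Gamma)h^{(L)}.$$

The normalized functional is thus $\Theta+ig^2\Gamma(\partial_L-\partial_1)$, whose boundary term is that of [6]. The identity $i(\partial_L-\partial_1)|\theta;\mathbf u\rangle=(\Gamma-\mathbb H_{L,1})|0;\mathbf u\rangle$ of [1] then gives

$$|\mathbf u\rangle\ \propto\ (1-g^2\Gamma\,\mathbb H_{L,1})\,\Theta\big(|\theta;\mathbf u\rangle\big),$$

which is the two loop eigenvector found there.

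**A two site bridge.** Take $\ell=2$ and one real root in each state, with $A=e^{ip(u)}$ and $B=e^{ip(v)}$. Evaluating (30) directly, $-A^2$ times the left side of (32) is

$$(A-1)(B-1)(AB+1)-2AB\,\beta_1(u)\beta_1(v).$$

The second term comes from the doubly occupied sites. Expanding (31) with $s=1-\beta_1(u)\beta_1(v)+\dots$ and $u=\frac12\cot\frac p2+2g^2\sin p+\dots$ gives the same expression through order $g^2$.

## References

1. N. Gromov, P. Vieira, *Tailoring three-point functions and integrability IV. Θ-morphism*, arXiv:1205.5288.
2. N. Beisert, V. Dippel, M. Staudacher, *A novel long range spin chain and planar N=4 super Yang-Mills*, hep-th/0405001.
3. N. Beisert, B. Eden, M. Staudacher, *Transcendentality and crossing*, hep-th/0610251.
4. D. Serban, *A note on the eigenvectors of long-range spin chains and their scalar products*, arXiv:1203.5842; and its sequel, arXiv:1302.3350.
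5. Y. Jiang, I. Kostov, F. Loebbert, D. Serban, *Fixing the quantum three-point function*, arXiv:1401.0384.
6. C. Bercini, A. Homrich, P. Vieira, *Structure constants in N=4 SYM and separation of variables*, arXiv:2210.04923.
7. T. Bargheer, N. Beisert, F. Loebbert, *Long-range deformations for integrable spin chains*, arXiv:0902.0956.
8. K. Schouten, M. de Leeuw, *The quantum group structure of long-range integrable deformations*, arXiv:2604.27189.
9. B. Basso, S. Komatsu, P. Vieira, *Structure constants and integrable bootstrap in planar N=4 SYM theory*, arXiv:1505.06745.
10. Y. Jiang, S. Komatsu, I. Kostov, D. Serban, *Clustering and the three-point function*, arXiv:1604.03575.
11. A. Rej, D. Serban, M. Staudacher, *Planar N=4 gauge theory and the Hubbard model*, hep-th/0512077.
12. E. Lieb, F. Y. Wu, Phys. Rev. Lett. 20 (1968) 1445; F. Essler, H. Frahm, F. Göhmann, A. Klümper, V. Korepin, *The One-Dimensional Hubbard Model*, Cambridge (2005), chapter 3.
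13. F. Göhmann, V. Korepin, *The Hubbard chain: Lieb-Wu equations and norm of the eigenfunctions*, cond-mat/9908114.
14. V. Korepin, Commun. Math. Phys. 86 (1982) 391; M. Gaudin, *La fonction d'onde de Bethe*, Masson (1983).
15. J. Escobedo, N. Gromov, A. Sever, P. Vieira, *Tailoring three-point functions and integrability*, arXiv:1012.2475.
16. I. Gessel, *Symmetric functions and P-recursiveness*, J. Combin. Theory A 53 (1990) 257.
17. N. Dorey, D. Hofman, J. Maldacena, *On the singularities of the magnon S-matrix*, hep-th/0703104.
18. A. Rej, M. Staudacher, S. Zieme, hep-th/0702151; K. Sakai, Y. Satoh, hep-th/0703177; V. Fomin, L. Frappat, E. Ragoucy, arXiv:1002.1806.
19. K. Okuyama, L.-S. Tseng, hep-th/0404190; L. F. Alday, J. David, E. Gava, K. Narain, hep-th/0502186.
20. I. Kostov, Y. Matsuo, *Inner products of Bethe states as partial domain wall partition functions*, arXiv:1207.2562.
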